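\documentclass{article}
\usepackage{amssymb}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\codim}{\mathop{\rm codim}}
\newcommand{\qed}{\mbox{$QED$}\vspace{\baselineskip}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A short proof of the Babson--Chan theorem\\ on cubical spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The face numbers of cubical spheres obey parity restrictions, and Babson and
Chan traced these to the topology of immersed hypersurfaces. Their main theorem
starts from a codimension one normal crossing PL immersion into the $d$-sphere
and produces a PL cubical $d$-sphere whose number of $i$-faces has, for each
$i$, the parity of the Euler characteristic of the set of $i$-fold points. This
paper gives a short proof. The immersion cuts the dual cells of a fine cubical
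subdivision into balls. These balls are dual to a cubical sphere, whose
$f$-vector is given by an exact formula. If every cube is first halved in each
direction, the theorem is this formula read modulo two. Cutting into $n$ parts
instead gives a version of the theorem for every modulus $n$.
\end{abstract}

\begin{section}{Introduction}

For a cubical complex $K$, let $f_i(K)$ be the number of $i$-dimensional faces
and put $f(K,t)=\sum_i f_i(K)t^i$. Blind and Blind \cite{BB} found that $f_0$
is even for every cubical polytope of even dimension at least four. Babson and
Chan \cite{BC} then converted the search for all such restrictions on piecewise
linear (PL) cubical spheres into a problem about immersions. One direction of
the conversion is easy, since the middle slices of the cubes form an immersed
hypersurface. The other direction is their main result,
\cite[Theorem 6.1]{BC}, and is the theorem proved here.

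Their construction, as Schwartz and Ziegler \cite{SZ} describe it, takes a
barycentric subdivision, divides its simplices into cubes, and thickens the
result along the immersion. The proof in \cite{BC} encodes this by a poset of
triples, each consisting of a simplex and two nested flags, and by a quotient
of that poset defined through a compatible family of local maps. A lemma on
fibers of poset maps is applied twice to see that the quotient is a sphere, and
an involution on the triples gives the parities. A second approach is to add
small spheres to the immersion until all strata are balls, and then to dualize.
It goes back to Thurston and Mitchell \cite{M} in dimension three, where Bern,
Eppstein and Erickson \cite{BEE} used it to change the parity of a mesh. Funar
\cite[Section 2]{F} outlines it in all dimensions in order to realize bordism
classes, without specifying the spheres or counting the resulting faces.

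We keep the idea of thickening from \cite{BC} and, as in the second approach,
work on the dual side. Two changes shorten the argument. First, the dual cells
are defined outright as connected components of certain subsets of the sphere.
Nothing has to be glued, each property can be read in a single chart, and the
auxiliary poset, its quotient and the fiber lemma are not needed. Second, we
omit the preliminary barycentric subdivision and halve the cubes instead. The
involution is then replaced by the identity
$$f(K,t)=\sum_{\beta}(1+2t)^{\dim\beta}(2+t)^{m(\beta)},$$
where $\beta$ runs over the cubes before halving and $m(\beta)$ is the number
of sheets containing $\beta$. Halving is a familiar operation \cite{F}, and
Adiprasito and Liu \cite{AL} observe that it makes the hypersurface of a
cubical manifold null-cobordant. The use of dual cells to obtain transversality
is classical; see for instance \cite{C}.

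In Section 2 we recall, with proofs, what is needed about dual cells and the
derivative complex.

In Section 3 we cut the dual cells along an immersion and obtain a cubical
sphere.

In Section 4 we deduce the theorem of Babson and Chan. No result of \cite{BC}
is assumed.

In Section 5 we extend the theorem to an arbitrary modulus.

Our terminology is that of \cite{BC}. Complexes are finite, and face posets
omit the empty face. Let $I$ be the face poset of a segment, so that $I^r$ is
that of an $r$-cube and has rank generating function $(2+t)^r$. A {\em cubical
complex\/} is given by a poset $K$ in which the elements weakly below any one
element form a copy of some $I^r$, and which becomes a lattice when a bottom
and a top are adjoined. The simplicial complex $|K|$ of flags of $K$ is its
barycentric subdivision, and $K$ is a {\em PL cubical $d$-sphere\/} if $|K|$ is
PL homeomorphic to the boundary $S^d$ of a $(d+1)$-simplex. We write $A^\circ$
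for the interior of a cell or manifold $A$. The Euler characteristic $\chi$ of
a finite disjoint union of open cells counts each $r$-cell as $(-1)^r$.

Let $M$ be a closed PL $(d-1)$-manifold. A PL map $y:M\rightarrow S^d$ is a
{\em normal crossing immersion\/} if $S^d$ is covered by {\em charts\/} of the
following kind: open sets $U$ with PL homeomorphisms
$(x_1,\ldots,x_d):U\rightarrow\bbR^d$, such that $y^{-1}(U)$ is a disjoint
union of $k\le d$ open sets which $y$ maps homeomorphically onto the
hyperplanes $x_1=0,\ldots,x_k=0$. For any map $y$, let $X_i(y)$ be the set of
points with exactly $i$ preimages.

We use three textbook facts of PL topology (\cite[Chapters 1 and 2]{RS},
\cite[Chapter I]{H}).

(P1) A PL map of compact polyhedra is simplicial for suitable triangulations.

(P2) Suppose a simplicial complex triangulates a neighborhood of one of its
open simplices $\phi^\circ$ in a PL manifold $O$. The link of $\phi$ has
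dimension $\dim O-\dim\phi-1$. It is a PL sphere if $\phi^\circ\subseteq
O^\circ$, and otherwise it is a PL ball bounded by the link of $\phi$ in
$\partial O$.

(P3) The cone on a PL sphere $A$ is a PL ball bounded by $A$, and every PL ball
is such a cone on its boundary. The cone on a PL ball $A$ is a PL ball bounded
by the union of $A$ and the cone on $\partial A$.

\end{section}

\begin{section}{Dual Cells}

Let $C$ be a cubical complex. The open simplex of $|C|$ belonging to a flag
$\tau_0<\ldots<\tau_r$ lies in $\tau_r^\circ$. For a cell $\sigma$, let
$\Delta^\circ(\sigma)$ be the union of the open simplices with $\tau_0=\sigma$.
These sets partition $|C|$, and the {\em dual cell\/} of $\sigma$ is
$$\Delta(\sigma)=\bigcup_{\tau\supseteq\sigma}\Delta^\circ(\tau).$$
If some cell contains both $\sigma$ and $\sigma'$, then there is a smallest
such cell $\rho$, and $\Delta(\sigma)\cap\Delta(\sigma')=\Delta(\rho)$.
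Otherwise the two dual cells are disjoint.

The next lemma is the usual description of dual cells in a manifold with
boundary.

\begin{lem}\label{ball}
Let $O\subseteq|C|$ be a PL submanifold containing the cell $\sigma$. Suppose
that each cell $\tau\supseteq\sigma$ whose interior meets $O$ lies in $O$, and
that the same holds for $\partial O$. Then $\Delta(\sigma)\cap O$ is a PL ball
of dimension $\dim O-\dim\sigma$, with interior
$\Delta^\circ(\sigma)\cap O^\circ$.
\end{lem}

{\em Proof:\/}\
The set $\Delta(\sigma)\cap O$ is the cone, from the barycenter of $\sigma$, on
the complex $A$ of flags of cells which lie in $O$ and properly contain
$\sigma$. The cells with $\sigma\subseteq\tau\subseteq O$ cover a neighborhood
of $\sigma^\circ$ in $O$, and in their barycentric subdivision $A$ is the link
of any maximal flag of faces of $\sigma$. By (P2), either
$\sigma^\circ\subseteq O^\circ$ and $A$ is a sphere, or
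$\sigma\subseteq\partial O$ and $A$ is a ball with boundary $A\cap\partial O$.
In the first case $\Delta(\sigma)$ misses $\partial O$. So in both cases (P3)
shows that the cone is a ball of the stated dimension with boundary
$A\cup(\Delta(\sigma)\cap\partial O)$. Removing this boundary leaves
$\Delta^\circ(\sigma)\cap O^\circ$.
\qed

A {\em midcube\/} of $[-1,1]^r$ is a slice on which one coordinate is zero. The
midcubes of all faces of a cubical complex $K$, ordered by inclusion, form the
{\em derivative complex\/} $DK$ of \cite{BC}. Placing each midcube in its cube
gives a map $j:|DK|\rightarrow|K|$. The following observation is from
\cite[Section 4]{BC}.

\begin{prop}\label{easy}
If $K$ is a PL cubical $d$-sphere, then $\chi(X_i(j))=(-1)^{d-i}f_i(K)$.
\end{prop}

{\em Proof:\/}\
An interior point of a cube has one preimage under $j$ for each vanishing
coordinate. On the open simplex of a flag $\tau_0<\ldots<\tau_r$, exactly
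$\dim\tau_0$ coordinates of $\tau_r$ vanish. Thus $X_i(j)$ is the disjoint
union of the sets $\Delta^\circ(\sigma)$ with $\dim\sigma=i$. Each is an open
$(d-i)$-ball, by Lemma \ref{ball} with $O=|K|$.
\qed

\end{section}

\begin{section}{A Cutting Lemma}

Fix a normal crossing immersion $y:M\rightarrow S^d$, and write $X_i=X_i(y)$
and $m(s)=|y^{-1}(s)|$. In a chart $U$, the function $m$ counts the zeros among
$x_1,\ldots,x_k$. An {\em orthant\/} of $U$ is a subset obtained by imposing,
for each $a\le k$, one of the conditions $x_a\le0$, $x_a=0$, $x_a\ge0$. Three
properties are immediate.

(O1) An orthant $O$ is a PL manifold, and is the disjoint union of the
interiors of the orthants $R\subseteq O$. Two orthants intersect in an orthant.

(O2) The components of $U\cap X_i$ are the interiors of the orthants of
codimension $i$.

(O3) Under reverse inclusion, the orthants containing a given orthant of
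codimension $i$ form a copy of $I^i$, ranked by codimension.

Call a subdivision of $S^d$ into convex cells {\em adapted\/} if $m$ has a
constant value $m(\sigma)$ on each open cell $\sigma^\circ$, and if for each
cell $\rho$ some chart contains all the cells which meet $\rho$. Both
conditions persist under further subdivision.

\begin{lem}\label{cut}
If $C$ is an adapted subdivision of $S^d$ into combinatorial cubes, then there
is a PL cubical $d$-sphere $K$ with
$$f(K,t)=\sum_{\sigma\in C}t^{\dim\sigma}(2+t)^{m(\sigma)}.$$
\end{lem}

{\em Proof:\/}\
The connected components of the sets $\Delta^\circ(\sigma)\cap X_i$ partition
$S^d$. Call their closures {\em pieces}, and let $K$ be the set of pieces
ordered by reverse inclusion.

To describe the pieces coming from $\sigma$, take any chart containing all
cells $\tau\supseteq\sigma$. Each such $\tau^\circ$ is connected and lies in
one $X_i$, so by (O2) it lies in the interior of one orthant. Hence $\tau$ is
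contained in every orthant which $\tau^\circ$ meets. It follows that an orthant
$O$ misses $\Delta(\sigma)$ unless $\sigma\subseteq O$, and in that case Lemma
\ref{ball} applies, since $\partial O$ is a union of orthants. Thus
$$[\sigma,O]=\Delta(\sigma)\cap O\qquad(\sigma\subseteq O)$$
is a PL ball with interior $\Delta^\circ(\sigma)\cap O^\circ$. These interiors
are connected, so by (O2) they are exactly the components of the sets
$\Delta^\circ(\sigma)\cap X_i$. The pieces coming from $\sigma$ are therefore
the balls $[\sigma,O]$, one for each orthant $O\supseteq\sigma$. By (O1) and
the definition of $\Delta(\sigma)$,
\begin{equation}\label{faces}
[\sigma,O]=\bigcup_{\sigma\subseteq\tau\subseteq R\subseteq O}[\tau,R]^\circ .
\end{equation}

Next we check that $K$ is a cubical complex. Given a piece coming from $\tau$,
write it as $[\tau,R]$ in a chart containing all cells which meet $\tau$. By
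(\ref{faces}), the pieces containing it are obtained by choosing,
independently, a face $\sigma$ of $\tau$ and an orthant $O\supseteq R$. By (O3)
they form the cube
$$I^{\dim\tau}\times I^{\codim R}.$$
If two pieces coming from $\sigma$ and $\sigma'$ meet, let $\rho$ be the
smallest cell containing $\sigma$ and $\sigma'$. In a chart containing all
cells which meet $\rho$,
$$[\sigma,O]\cap[\sigma',O']=\Delta(\rho)\cap(O\cap O'),$$
which is again a piece. So $K$ becomes a lattice when a bottom and a top are
adjoined.

By (\ref{faces}), the boundary of each piece is the union of the smaller pieces
in it. We can therefore build a PL homeomorphism $h:|K|\rightarrow S^d$ one
piece at a time, in order of dimension. The flags of pieces contained in a
piece $P$ form a cone, whose base has already been mapped homeomorphically onto
$\partial P$, and (P3) extends this to a PL homeomorphism of the cone onto $P$.
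Hence $K$ is a PL cubical $d$-sphere.

Finally, $[\sigma,O]$ has rank $\dim\sigma+\codim O$ in $K$. Since
$\sigma^\circ$ lies in the interior of an orthant of codimension $m(\sigma)$,
(O3) gives $\sum_{O\supseteq\sigma}t^{\codim O}=(2+t)^{m(\sigma)}$, and the
formula follows.
\qed

For example, let $d=2$ and let $\sigma$ be a double point. The two branches cut
the polygon $\Delta(\sigma)$ into four quadrants, four arcs and a point. These
are the $4+4t+t^2$ faces of a square, which takes the place of $\sigma$ in $K$.

\end{section}

\begin{section}{Halving the Cubes}

We can now prove the theorem of Babson and Chan.

\begin{thm}\label{main}
For every codimension one normal crossing PL immersion $y:M\rightarrow S^d$
there is a PL cubical $d$-sphere $K$, with derivative immersion
$j:|DK|\rightarrow|K|$, such that for all $i$
$$\chi(X_i(y))\equiv_2 f_i(K)\equiv_2\chi(X_i(j)).$$
\end{thm}

{\em Proof:\/}\
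By (P1), triangulate $M$ and $S^d$ so that $y$ is simplicial. An immersion
collapses no simplex, so $m$ is constant on each open simplex of $S^d$. By the
Lebesgue number lemma, a sufficiently fine simplicial subdivision $T$ is
adapted.

Divide $T$ into cubes in the standard way. In a simplex with barycentric
coordinates $\lambda_v$, the region where a given $\lambda_v$ is largest is a
convex polytope, which the ratios $\lambda_w/\lambda_v$ for $w\ne v$ map
projectively onto a unit cube. These regions and their faces form a cubical
subdivision $B$ of $T$. Now halve every cube of $B$ in each direction, by
cutting where $\lambda_w/\max_v\lambda_v=1/2$. The result is an adapted cubical
subdivision $C$.

Halving divides an open segment into one point and two open segments, so the
open cells of $C$ inside an open $r$-cube of $B$ are counted by $(1+2t)^r$.
Lemma \ref{cut} therefore gives a PL cubical $d$-sphere $K$ with
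$$f(K,t)=\sum_{\beta\in B}(1+2t)^{\dim\beta}(2+t)^{m(\beta)}
\equiv_2\sum_{\beta\in B}t^{m(\beta)}.$$
The coefficient of $t^i$ on the right is the number of open cells of $B$ which
make up $X_i(y)$, and this has the parity of $\chi(X_i(y))$. The second
congruence of the theorem follows from Proposition \ref{easy}.
\qed

Note that $y$ itself appears in the derivative complex of $K$, which is the
form in which \cite{SZ} quotes the construction of \cite{BC}. Indeed, the
pieces lift to a cell decomposition of $M$, with one cell for each piece
$[\sigma,O]$ and each hyperplane $x_a=0$ containing $O$. The same pairs, with
incidences reversed, index the midcubes which cut the second factor of
$I^{\dim\sigma}\times I^{\codim O}$. These midcubes form a union of components
of $DK$, and lifting $h$ cell by cell gives a PL homeomorphism $\tilde h$ from
this union onto $M$ with $y\tilde h=hj$.

\end{section}

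\begin{section}{Moduli and Questions}

Because the count in Lemma \ref{cut} is exact, it gives more than parities.

\begin{thm}\label{modn}
For every $y$ as in Theorem \ref{main} and every $n\ge2$, there is a PL cubical
$d$-sphere $K$ such that $f_i(K)\equiv_n(-1)^{d-i}\chi(X_i(y))$ for all $i$.
Equivalently, $\chi(X_i(j))\equiv_n\chi(X_i(y))$ for all $i$.
\end{thm}

{\em Proof:\/}\
Take $B$ as before, and cut its cubes at all multiples of $1/n$. An open
segment falls into $n-1$ points and $n$ open segments, so Lemma \ref{cut} gives
$$f(K,t)=\sum_{\beta\in B}(n-1+nt)^{\dim\beta}(2+t)^{m(\beta)}
\equiv_n\sum_{\beta\in B}(-1)^{\dim\beta}(2+t)^{m(\beta)}.$$
Now form the pieces of $B$ itself. The coefficient of $t^i$ on the right is the
sum of $(-1)^{\dim\beta}$ over the pieces $[\beta,O]$ with $\codim O=i$. The
interiors of these pieces partition $X_i(y)$ and are open balls of dimension
$d-i-\dim\beta$, so the sum is $(-1)^{d-i}\chi(X_i(y))$. Proposition \ref{easy}
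gives the second form.
\qed

Note that no property of $S^d$ was used beyond its being a closed PL manifold.
Theorems \ref{main} and \ref{modn} thus hold for immersions into any closed PL
$d$-manifold $N$, with $|K|$ PL homeomorphic to $N$.

\medskip
\noindent We leave two questions.\\
Schwartz and Ziegler \cite{SZ} realize immersed surfaces in the boundaries of
cubical $4$-polytopes. Can $K$ be chosen polytopal for every $d$ and $n$?\\
How few cubes suffice in Theorem \ref{main}, in terms of the size of a
triangulation making $y$ simplicial?

\end{section}

\end{document}
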